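# Reaction Fronts and Synchronized CO Oxidation Oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cellular automaton of Danielak, Perera, Moreau, Frankowicz and Kapral for CO oxidation on Pt(100) is analyzed for fast CO diffusion and reaction, slow reconstruction and weak desorption. Oxygen is immobile and no closure approximation is made. We prove that the surface follows a uniquely determined relaxation cycle for a number of periods that is exponentially large in the diffusion coefficient $D$. The oscillations end at $(k_1+k_{-1})^2=8k_2k_{-1}$, a boundary that is sharp in the limit of weak desorption. Reaction fronts synchronize surfaces whose size is proportional to the period $\tau$, and hence arbitrarily larger than the diffusion length $(D\tau)^{1/2}$. This size is of the largest order for which simultaneous switching of the surface can be guaranteed.

## I. Introduction

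The oxidation of CO on platinum is a standard example of how simple surface processes combine to give collective behavior [1]. On Pt(100) the reaction steps are

$$\mathrm{CO}+\star\ \underset{k_{-1}}{\overset{k_1}{\rightleftharpoons}}\ \mathrm{CO}_{ads},\tag{1}$$

$$\mathrm{O}_2+2\star\ \overset{k_2}{\to}\ 2\mathrm{O}_{ads},\tag{2}$$

$$\mathrm{CO}_{ads}+\mathrm{O}_{ads}\ \overset{k_3}{\to}\ \mathrm{CO}_2+2\star,\tag{3}$$

$$\mathrm{CO}+\mathrm{O}_{ads}\ \overset{k_4}{\to}\ \mathrm{CO}_2+\star,\tag{4}$$

where $\star$ is an empty site. Adsorbed CO converts the *hex* phase of the substrate to the $1\times1$ phase. Oxygen adsorbs on that phase and removes the CO, after which the *hex* phase returns.

Danielak *et al.* [2] built a stochastic automaton for this mechanism and found global oscillations in simulations. The most regular ones were relaxation oscillations near the high-pressure edge of the oscillatory region. They explained synchronization by comparing the lattice size $L$ with the diffusion length $\ell_D=(D\tau)^{1/2}$. Later simulations of a Pt(110) model found global oscillations with $L>\ell_D$, attributed to homogeneous nucleation [3] or to Turing-like substrate structures [4]. Rigorous work on related lattice models concerns poisoning and coexistence [5]. We know of no proof of oscillations in a lattice model of a reconstructing catalyst.

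More is known for deterministic media. Trigger waves [6] and the synchronization of relaxation oscillators through their fast jumps [7] are classical ideas, and both underlie our argument. Stability theorems are available for homogeneous oscillations [8] and for phase waves in the FitzHugh–Nagumo equation [9]. These results do not cover the automaton, whose substrate coverage obeys no closed equation.

In this article we prove that the automaton oscillates, and we obtain the cycle, a lower bound on its lifetime, its high-pressure boundary and its synchronization length. Section II gives the model and its fast-diffusion limit. Section III states the main results and proves them, treating first the global cycle and then the spatial structure. Section IV contains the conclusions.

## II. Automaton Model and Its Fast-Diffusion Limit

The nodes $i$ form an $L\times L$ periodic square lattice, and $j\sim i$ denotes one of the eight Moore neighbors. We set $a_i=1$ if the node holds CO and $b_i=1$ if it holds O, with $a_i+b_i\le1$. The substrate variable $\sigma_i$ is $1$ in the $1\times1$ phase and $0$ in the *hex* phase. The random sequential updating of Ref. [2] is run in continuous time. We choose the time unit so that $k_1=1$, write $\kappa=k_{-1}<1$, and take $k_4>0$.

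**Reaction.** CO adsorbs on an empty node at rate $1$ and desorbs at rate $\kappa$. An empty $1\times1$ node and a given empty neighbor receive two O atoms at rate $k_2/8$. Each neighboring CO–O pair reacts at rate $k_3/8$. Each O atom is removed by step (4) at rate $k_4$.

**Phase transformation.** A *hex* node becomes $1\times1$ at rate $\varepsilon u_1(n)$ if it and all its neighbors hold CO. A $1\times1$ node becomes *hex* at rate $\varepsilon u_0(n)$ if none of these nine nodes holds CO. These conditions correspond to the thresholds $0.89$ and $0.11$ of Ref. [2]. Here $n$ counts the neighbors already in the new phase, and $\varepsilon\le1$. We assume only

$$0<\alpha\le u_0(n),\,u_1(n)\le K.$$

This includes rare nucleation with growth proportional to $n^2$, as in Ref. [2].

**Diffusion.** CO jumps to each empty neighbor at rate $D/3$, which gives diffusion coefficient $D$. Oxygen does not move and blocks these jumps.

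We measure positions $x$ in units of $N=\sqrt D$ lattice spacings, so the surface has side $\Lambda=L/N$. Two combinations of rate constants control the dynamics:

$$s_-=\frac{k_1}{2k_2},\qquad s_+=\frac{(k_1+k_{-1})^2}{8k_2k_{-1}},\qquad \frac{s_-}{s_+}=\frac{4\kappa}{(1+\kappa)^2}.\tag{5}$$

The local state of the substrate is a probability law $\nu$ on $\{0,1\}^{\mathbb Z^2}$, with $1\times1$ fraction $s=\nu(\sigma_0)$. For a local function $g$, let $\delta_jg$ be its largest change under a flip of $\sigma_j$. Put

$$[g]=\sum_j(1+|j|)\,\delta_jg,\qquad \|\nu-\nu'\|=\sup_{[g]\le1}|\nu(g)-\nu'(g)|.$$

This distance metrizes weak convergence and satisfies $|s-s'|\le\|\nu-\nu'\|\le1$. Let $\mathcal L_c$ generate the spin system with flip rates $c^9u_1(n)$ and $(1-c)^9u_0(n)$.

A superscript $h$ denotes a spatial average with a fixed smooth probability kernel scaled to radius $h$. Thus $c^h$ is the local CO coverage of the automaton and $m^h$ is the local average of $m_i=a_i-b_i$. The law $\nu^h$ is the local empirical distribution of the translates of $\sigma$. Constants $C$ may depend on $\kappa,s_+,k_4,u_0,u_1$.

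A *solution* will mean a field $m(t,x)\in[-1,1]$ and a field of translation-invariant laws $\nu(t,x)$, both weakly continuous in time, that satisfy the following relations in the weak sense:

$$\partial_tm=\Delta c+f(c,s)+r,\qquad f(c,s)=1-c-\kappa c-\frac{s}{s_-}(1-c)^2,\tag{6}$$

$$\partial_t\nu(g)=\varepsilon\,\nu(\mathcal L_cg),\tag{7}$$

$$|r|\le C\omega,\qquad r\ge\omega-C(\varepsilon+e^{-k_4t}).\tag{8}$$

Here $c=\max(m,0)$ and $\omega=\max(-m,0)$ are the CO and O coverages. The second inequality in (8) is required only when $s_-\le1/18$. The term $r$ contains the oxygen correlations, which we never need to determine.

Equation (6) is a Stefan problem. Fast-diffusion limits of lattice reactions go back to Ref. [10], and the limit of mobile CO with immobile O was studied in Ref. [11]. Stefan problems have been derived for other annihilating particle systems [12]. The quadratic functional used below follows a method of Varadhan and Funaki [13].

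**Lemma 1.** *Fix $T$, $\varepsilon$ and a bounded range of $\Lambda\ge1$. For each $n$ there is a set of "$n$-regular" trajectories on $[0,T]$ with the following properties.*

*(a) For large $D$ its probability is at least $1-e^{-\gamma_nD}$, where $\gamma_n>0$ is independent of $k_3$ and of the initial state.*

*(b) Any sequence of $n$-regular trajectories with $n\to\infty$, $N\ge n$ and $k_3\ge nN$ has a subsequence converging to a periodic solution. For fixed $h$, the fields $m^h$ and $\nu^h$ converge uniformly, and $c^h$ converges uniformly for $t\ge1$.*

*Proof.* Constants in this proof may also depend on $T$, $\Lambda$ and the test functions.

*Regular trajectories.* For a local function $g$ and a smooth periodic $\varphi$, let $\langle g,\varphi\rangle=N^{-2}\sum_ig_i\varphi(t,i/N)$, where $g_i$ is $g$ translated to $i$. Let $p_u=e^{u\Delta_1}$ be the heat kernel of $(\Delta_1\psi)_i=\frac13\sum_{j\sim i}(\psi_j-\psi_i)$. Define

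$$G=N^{-2}\int_\ell^{\delta N^2}p_u\,du,\qquad H=N^{-2}\sum_im_i(Gm)_i.$$

The usual heat kernel bounds give $\|G\|_1\le\delta$, $\|\nabla G\|_1\le C/N$, and $0\le G(0)-G(j)\le C/(\ell N^2)$ for $j\sim0$.

The jumps that one type of event causes in a functional, minus their compensator, form a martingale. We use two families.

- Hops have total rate $O(N^4)$. They change $\langle m_0,\varphi\rangle$, $N^{-2}\langle g,\varphi\rangle$ and $H$ by $O(N^{-3})$.
- Events other than hops and step (3) have total rate $O(N^2)$. They change $\langle g,\varphi\rangle$ by $O(N^{-2})$.

By Bernstein's inequality, each such martingale exceeds a fixed positive level with probability exponentially small in $N^2=D$. We enumerate them, using countable dense sets of $g$ and $\varphi$ (rescaled to the unit torus), rational $\delta\le1$ and integer $\ell$.

With exponentially high probability there are at most $CN^2$ events in the second family. Step (3) then occurs $J\le CN^2$ times, since each occurrence consumes a CO molecule. If $I$ is its integrated total rate, then $\exp[(1-e^{-1})I-J]$ is a martingale. Hence $I\le CN^2$ with exponentially high probability. If $N^2Q$ denotes the number of CO–O bonds, this says

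$$\int_0^TQ\,dt\le C/k_3.\tag{9}$$

Call a trajectory $n$-regular if these counting bounds hold and the first $n$ martingales stay within $1/n$ of zero. This proves (a).

*Local equilibrium.* Along a subsequence, the fields $\langle g,\cdot\rangle$ converge weakly in space and time to $\pi_{t,x}(g)$, where $\pi_{t,x}$ is a translation-invariant law of $(a,b,\sigma)$. Set $c=\pi(a_0)$ and $\omega=\pi(b_0)$.

Let $\mathcal L_{ex}$ exchange the values of $a$ across each bond at rate $1/3$, ignoring $b$. The hopping generator differs from $N^2\mathcal L_{ex}$ only on CO–O bonds. For a functional with jumps $O(N^{-3})$, the accumulated difference is at most $CN\int Q\,dt$, which tends to zero by (9).

Apply this to $N^{-2}\langle g_1(a)g_2(b,\sigma),\varphi\rangle$. This functional tends to zero, as does its total change from events other than hops. Therefore $\pi(g_2\mathcal L_{ex}g_1)=0$ almost everywhere. So, conditionally on $(b,\sigma)$, the law of $a$ is stationary for symmetric exclusion on $\mathbb Z^2$. Every such law is a mixture of Bernoulli product laws (Ref. [14], Sec. VIII.1). Denote the random density of the mixture by $\varrho$. By (9), $\pi(b_0\varrho)=\pi(b_0a_j)=0$ for $j\sim0$.

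*Balance equations.* Step (3) changes $\langle m_0,\varphi\rangle$ by only $O(N^{-3})$, so its total contribution vanishes. Thus $m=c-\omega$ obeys

$$\partial_tm=\Delta c+1-c-\omega-\kappa c+k_4\omega-P/s_-,\tag{10}$$

where $P=\frac18\sum_{j\sim0}\pi[\sigma_0(1-a_0-b_0)(1-a_j-b_j)]$. The same estimates give asymptotic equicontinuity in time for $m^h$, and the bounded flip rates give it for $\nu^h$. Both therefore converge uniformly.

*Identification of the density.* An exchange across the bond $ij$ changes $H$ by

$$2N^{-2}\Big\{(a_j-a_i)\big[(Gm)_i-(Gm)_j\big]+(a_i-a_j)^2\big[G(0)-G(i-j)\big]\Big\}.$$

Summing over bonds gives

$$N^2\mathcal L_{ex}H=2N^{-2}\sum_im_i\big[(p_{\delta N^2}-p_\ell)a\big]_i+O(1/\ell).$$

Both $H$ and its total change from events other than hops are $O(\delta)$. Integrate in time and let $N\to\infty$, then $\ell\to\infty$ and $\delta\to0$. We obtain $\iint\pi(m_0\varrho)=\iint mc$. Since $\pi(m_0\varrho)=\pi(\varrho^2)$, this reads

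$$\iint\big[\mathrm{Var}_\pi(\varrho)+c\,\omega\big]=0.$$

Hence $\varrho=c$ and $c\omega=0$. The CO occupations are independent with density $c$, also conditionally on $\sigma$. The martingales for substrate flips now give (7).

*The oxygen term.* Where $c>0$ we have $P=s(1-c)^2$, so (10) is (6) with $r=0$. Where $c=0$,

$$r=(k_4-1)\omega+\frac{s-P}{s_-},\qquad s-P=\frac18\sum_{j\sim0}\pi[\sigma_0\max(b_0,b_j)]\in[0,2\omega].$$

Let $\omega'$ be the density of O atoms whose $3\times3$ block is entirely *hex*. Then

$$\omega-\omega'\le\pi(b_0\sigma_0)+\sum_{j\sim0}\pi(b_0\sigma_j)\le9(s-P).$$

Only substrate flips can increase $\omega'$, and step (4) decreases it. Thus $\partial_t\omega'\le9K\varepsilon-k_4\omega'$, and (8) follows.

Finally, $c$ is continuous for $t>0$ by Lemma 2(b) below, so the limit of $c^h-m^h$ is continuous. In the automaton, $c^h-m^h-Ct$ is nonincreasing up to a vanishing error, because oxygen is immobile and adsorbs at a bounded rate. Its weak convergence is therefore uniform for $t\ge1$. (We run the argument on a slightly longer interval to include $t=T$.) ∎

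Lemma 1 transfers results from solutions to the automaton. Suppose a property is stable under the stated convergence and holds for all solutions with initial data in a closed set. Then it holds for the automaton with probability at least $1-e^{-\gamma D}$ once $D$ and $k_3/\sqrt D$ are large. Otherwise there would be an $n$-regular counterexample for every $n$.

**Lemma 2.** *(a) Let $z$ be bounded and weakly continuous in time, and suppose $\partial_tz\le\Delta(Az)+C|z|+\chi$ on $\mathbb R^2$, with $0\le A\le1$ and bounded $\chi\ge0$. For $w(x)=\exp(-\sqrt{1+|x-x_0|^2})$,*

$$\int z_+(t)w\le e^{C't}\int z_+(0)w+\int_0^te^{C'(t-t')}\int\chi(t')w\,dt'.\tag{11}$$

*(b) For $t\ge t_0>0$, the coverage $c$ of a periodic solution has a modulus of continuity independent of the solution, of $\Lambda$ and of $\varepsilon$.*

*Proof.* (a) We use the classical duality argument [15]. Write $C|z|=Vz$. Choose smooth approximations $V'$ and $A'$ with $|V'|\le C$, $0<A'\le2$ and $\iint(A-A')^2w/A'\to0$. Solve $\partial_t\psi+A'\Delta\psi+V'\psi=0$ backward from smooth, compactly supported data with $0\le\psi(t)\le w$.

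The maximum principle gives $0\le\psi(t')\le e^{C'(t-t')}w$. Multiplying the equation by $\nabla\cdot(w^{-1}\nabla\psi)$ and using Gronwall's inequality bounds $\iint A'|\Delta\psi|^2/w$ independently of $A'$. Now test the inequality for $z$ with $\psi$. The errors $\iint z(A-A')\Delta\psi$ and $\iint z(V-V')\psi$ vanish as first $A'\to A$ and then $V'\to V$. Maximizing over $\psi(t)$ gives (11).

(b) DiBenedetto's theorem [16] concerns bounded weak solutions of the Stefan equation with bounded source, whose temperature has locally square-integrable first derivatives. It states that the temperature has an interior modulus of continuity depending only on the bounds for the solution and the source. Here the temperature is $c$.

To check the derivative hypothesis, regard the source as given. By (a) the solution is unique, so it is the limit of the usual nondegenerate regularizations. Testing those with the temperature and its time derivative gives $\nabla c,\partial_tc\in L^2$ for $t\ge t_0$. ∎

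Part (a) is a comparison principle. For a barrier $\bar m\ge0$ we have $|c-\bar m|+\omega=|m-\bar m|$, so the term $r$ is absorbed in $C|z|$.

## III. Global Oscillations and Their Synchronization

The kinetics $f$ has a stable CO-rich branch

$$c_+(s)=1-\frac{2\kappa}{(1+\kappa)\big(1+\sqrt{1-s/s_+}\big)},\qquad s\le s_+.$$

It ends in a fold at $c_f=(1-\kappa)/(1+\kappa)>1-2\kappa$, and we set $c_+(s)=c_f$ for $s>s_+$. The CO-free state is stable for $s>s_-$. At the two thresholds,

$$f(c,s_+)=-\frac{s_+}{s_-}(c-c_f)^2,\qquad f(c,s_-)=c(1-\kappa-c).\tag{12}$$

These branches define a *reduced dynamics* for the substrate law in the slow time $\theta=\varepsilon t$. Let $\mathcal M$ be the set of translation-invariant laws with $s\le s_+/4$. Starting in $\mathcal M$, evolve by $\dot\nu=\nu\mathcal L_c$ with $c=c_+(s)$ until $s=s_+$, and then with $c=0$ until $s=s_-$. Call the two durations $\theta_1(\nu)$ and $\theta_2(\nu)$ and the final law $\Phi\nu$, and repeat.

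We also put $c_0=c_+(s_+/2)$ and $c_1=c_+(s_+/3)$. For small $\kappa$ we have $c_f<c_0<c_1<1-\kappa$.

**Theorem 1.** *Fix $u_0,u_1$ and $0<s_+<1$. For all sufficiently small $\kappa>0$ and every $k_4>0$, the map $\Phi$ has a unique fixed point. Let $\nu_\theta^{\rm per}$ be the resulting cycle, with durations $\theta_1,\theta_2$. There are constants $\eta_0,B>0$ with the following property.*

*For every $\eta>0$ there is $h>0$, and for every $\varepsilon\le h$ there are $A_0,\gamma>0$, such that the following holds whenever*

$$D\ge A_0,\qquad k_3\ge A_0\sqrt D,\qquad \sqrt D\le L\le h\sqrt D/\varepsilon.$$

*Start from any configuration that satisfies, for some $\nu\in\mathcal M$,*

$$m^h(x)\ge c_0,\qquad\|\nu^h(x)-\nu\|\le\eta_0\qquad\text{for all }x.\tag{13}$$

*Put $\eta(n)=\eta+B2^{-n}$. With probability at least $1-e^{-\gamma D}$ there are times $0=t_0<t_0'<t_1<t_1'<\cdots$ such that, for all $n\le e^{\gamma D}$ and all $x$:*

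1. *$|\varepsilon(t_n'-t_n)-\theta_1|+|\varepsilon(t_{n+1}-t_n')-\theta_2|\le\eta(n)$;*
2. *$\|\nu^h(t,x)-\nu^{\rm per}_{\varepsilon(t-t_n)}\|\le\eta(n)$ for $t_n\le t\le t_{n+1}$;*
3. *$c^h>1-4\kappa$ on $[t_n+1,\,t_n']$, and $c^h<2s_-$ on $[t_n'+B\Lambda,\,t_{n+1}-B\Lambda]$.*

Condition (13) includes a CO-covered *hex* surface carrying any pattern of $1\times1$ nodes of local density at most $\eta_0$. This tolerance does not depend on $L$, $D$ or $\varepsilon$.

The period is $\tau=(\theta_1+\theta_2)/\varepsilon$. The largest allowed size is therefore proportional to $(Dk_1)^{1/2}\tau$, and its ratio to $\ell_D$ grows like $\varepsilon^{-1/2}$.

The next theorem shows what happens when $s_+$ or $L$ is too large.

**Theorem 2.** *The following statements hold with probability at least $1-e^{-\gamma D}$, for some $\gamma>0$, when the other parameters are fixed and $D$ and $k_3/\sqrt D$ are large.*

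*(a) Let $s_+>1$, with any $\kappa<1$, $\varepsilon\le1$ and $\Lambda\ge1$. On an initially CO-covered surface, the global CO coverage stays above $c_f$ up to time $e^{\gamma D}$.*

*(b) For the rate constants of Theorem 1 there are $B',\theta_0>0$ with the following property. For fixed $h\le1$, small $\varepsilon$ and $\Lambda\ge B'/\varepsilon$, there is an initial state obeying (13) for which $c^h<1/2$ at one point at some time $t_*$, while $c^h>1-4\kappa$ at another point throughout $[1,\,t_*+\theta_0/(2\varepsilon)]$.*

### A. The global cycle

We write $M$ for constants that depend only on $\alpha$, $K$ and $s_+$. It is essential that they do not depend on $\kappa$. The rate bounds give

$$\alpha c^9(1-s)-K(1-c)^9s\le\dot s\le Kc^9-\alpha(1-c)^9s,\qquad\|\dot\nu\|\le K\min(1,c^9+s).\tag{14}$$

Take $\kappa$ so small that $\kappa<1/6$, $s_-\le\min(1/18,s_+/5)$, and (14) implies

$$\dot s\ge\beta:=\alpha(1-s_+)/4\qquad\text{if }c\ge1-3\kappa,\ \ s\le(1+s_+)/2,\tag{15}$$

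$$\dot s\le-\alpha s_-/4,\quad\|\dot\nu\|\le3Ks_-\qquad\text{if }c\le s_-,\ \ s_-/2\le s\le2s_-.\tag{16}$$

The bounds used are affine in $s$. They therefore also apply to $s^h$ and $\nu^h$ when the condition on $c$ holds everywhere.

**Lemma 3.** *Let $\nu'_\theta$ solve $\dot\nu'=\nu'\mathcal L_{c(\theta)}$. Let $\nu_\theta$ solve the same equation with an error of at most $\rho(\theta)[g]$ on each local $g$. Then*

$$\|\nu_\theta-\nu'_\theta\|\le M(1+\theta)^3\Big(\|\nu_0-\nu_0'\|+\int_0^\theta\rho\Big).$$

*If $c\equiv0$, the first term acquires a factor $e^{-\alpha\theta}$. Changing $c$ by $\delta$ produces an error $\rho\le9K|\delta|$.*

*Proof.* Construct the spin system from independent clocks of rate $K$ [14]. The initial spin at $j$ can influence the spin at $i$ only through a time-ordered chain of rings at neighboring nodes. A chain of length $n$ ending at $i$ exists with probability at most $(8K\theta)^n/n!$. Hence the expected sum of $1+|j-i|$ over all nodes $j$ that can influence $i$ is at most $M(1+\theta)^3$. Since $1+|j|\le(1+|i|)(1+|j-i|)$, the evolution operator $U$ satisfies $[Ug]\le M(1+\theta)^3[g]$. Duhamel's formula gives the estimate.

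When $c=0$, split off independent clocks of rate $\alpha$ that turn a node *hex* regardless of its neighbors. No reverse flips occur, so one such ring at $i$ removes all dependence of $\sigma_i$ on the initial state. The probability of no ring is $e^{-\alpha\theta}$, independently of the chains. The last assertion follows from the form of the rates. ∎

Define

$$\Gamma=\sup\big\{(1+\theta)^3e^{-\alpha\theta}:\ \theta\ge K^{-1}\ln\big(s_+/(4s_-)\big)\big\}.$$

By (5), $\Gamma\to0$ as $\kappa\to0$.

**Lemma 4.** *The reduced dynamics is well defined, and $\|\Phi\nu-\Phi\nu^*\|\le M\Gamma\|\nu-\nu^*\|$ on $\mathcal M$. The durations and the orbit over one cycle are Lipschitz functions of the initial law.*

*Proof.* A $K$-Lipschitz path $s(\cdot)$ on $[0,1/\beta]$ determines a spin system with $c=c_+(s)$, and hence a new $K$-Lipschitz path. This map is continuous by Lemma 3. Schauder's theorem gives an orbit for the rising stage, and it reaches $s_+$ by (15).

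For $s^*<s_+$ and any $s$,

$$|c_+(s)-c_+(s^*)|\le M|s-s^*|/\sqrt{s_+-s^*}.$$

Until one of two orbits reaches $s_+$, their distance $E$ therefore satisfies

$$E(\theta)\le ME(0)+M\int_0^\theta\frac{E(\theta')}{\sqrt{s_+-s^*(\theta')}}\,d\theta'.\tag{17}$$

The kernel has integral at most $2/\beta$ by (15). Gronwall's inequality gives $E\le ME(0)$, which also proves uniqueness. The second orbit reaches $s_+$ within a further time $ME(0)$, so the two laws at $s_+$ differ by at most $ME(0)$.

Start both falling stages together. Since $\dot s\ge-Ks$, neither ends before time $K^{-1}\ln(s_+/s_-)$. When the first ends, the distance is at most $M\Gamma E(0)$ by Lemma 3. For $c=0$, (14) gives $\|\dot\nu\|\le(K/\alpha)|\dot s|$ and $|\dot s|\ge\alpha s_-$. The second orbit thus moves by at most $M\Gamma E(0)$ more, in a time at most $CE(0)$. ∎

For small $\kappa$, $\Phi$ contracts the compact space $\mathcal M$ by a factor of at most $1/2$. This proves the first assertion of Theorem 1.

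### B. Spatial structure

Consider any sequence of periodic solutions with $h\to0$ and $\varepsilon\to0$, and let $o(1)$ refer to this sequence. Write $\underline s(t)$ and $\bar s(t)$ for the minimum and maximum of $s^h(t,\cdot)$.

Translate the solutions to arbitrary points $(t_n,x_n)$. By Lemma 2(b), along a subsequence $c$ converges locally uniformly, while $\omega$, $r$ and $s$ converge weakly. The limit satisfies (6) with $|r|\le C\omega$. Its substrate fraction is independent of time and lies between $s_1=\lim\underline s(t_n)$ and $s_2=\lim\bar s(t_n)$. We call it a *frozen limit*.

If $t_n\to\infty$, the frozen limit exists for all real times and has $r\ge\omega$. Comparison with spatially constant barriers, started arbitrarily far in the past, gives the following facts.

- **(F1)** If $s_1\le s_+$, then $c\le c_+(s_1)$. If $s_1>s_+$, then $c=0$.
- **(F2)** If $s_2<s_+$ and $c\ge c_f$ at all negative times, then $c\ge c_+(s_2)$.
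- **(F3)** If $s_2\le s_-$, then $\omega=0$. If $s_2<s_-$, then $c\ge1-\kappa$.
- **(F4)** If $f(\cdot,s_1)<0$ on $[0,q]$ and $c\le q$ everywhere at some time, then $c$ vanishes after a further time depending only on $q$ and $s_1$. Once zero everywhere, it remains zero.

The barriers solve $\dot c=f(c,s_1)$ or $\dot c=f(c,s_2)$, stopped on reaching zero. For the first part of (F3) one uses instead the lower barrier $-e^{-(t-t_0)}$, together with $r\ge\omega$, and lets $t_0\to-\infty$.

**Lemma 5.** *Fix a small $\delta>0$. The following hold sufficiently far along the sequence.*

*(a) Suppose $m^h(0)\ge c_0$ and $\bar s(0)\le s_+/2$. Then $c>c_f$ from $t=1$ until $\bar s$ reaches $s_+-\delta$. For $t\ge\varepsilon^{-1/2}$ in this interval,*

$$c_+(\bar s)-o(1)\le c\le c_+(\underline s)+o(1).$$

*(b) Suppose $c\le1/2$ everywhere and $\underline s\ge s_+/2$ at times $t_*\to\infty$. Then $c=o(1)$ from $t_*+T_2$ until $\underline s$ falls to $s_-+\delta$, where $T_2$ is a constant.*

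*Proof.* (a) Otherwise, take a frozen limit at the first points with $t\ge1$ and $c\le c_f$. If their times stay bounded, the limit starts with $m\ge c_0$ and has $s\le s_+/2$. Then $c_0$ is a lower barrier, which is a contradiction. If the times diverge, (F2) gives a contradiction. The two-sided estimate now follows from (F1) and (F2).

(b) We have $f(\cdot,s_+/2)<0$ on $[0,1/2]$, so (F4) gives $c=o(1)$ at time $t_*+T_2$. Fix any $q>0$ small enough that $f(\cdot,s_-+\delta)<0$ on $[0,q]$. If $c$ later reaches $q$, take a frozen limit at the first such points. This limit either has $c=0$ at an earlier time or has $c\le q$ at all negative times. Both cases contradict (F4). ∎

Near either threshold, a disturbance at a single point launches a front. We use the hair-trigger theorem of Aronson and Weinberger [17]. Let $F\in C^1[0,u_*]$ vanish at the endpoints and be positive between them, with $\liminf_{u\downarrow0}F(u)/u^2>0$. The theorem states that every nonzero solution of $\partial_tu=\Delta u+F(u)$ on $\mathbb R^2$ with values in $[0,u_*]$ tends locally uniformly to $u_*$.

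**Lemma 6.** *There are $T_1,\eta_1>0$ such that the following hold for $h,\varepsilon\le\eta_1$, $t\ge1/\eta_1$ and $|y-x|\le1$.*

*(a) If $|s^h(t,\cdot)-s_+|\le\eta_1$ and $c(t,x)\le1-3\kappa$, then $c(t+T_1,y)\le1/2$.*

*(b) If $|s^h(t,\cdot)-s_-|\le\eta_1$ and $c(t,x)\ge s_-$, then $c(t+T_1,y)\ge c_1$.*

*Proof.* First consider a frozen limit with $s\equiv s_+$ and $c(0,0)\le1-3\kappa$. By (F1), $c\le c_f$. By Lemma 2(b), $c_f-c(0,\cdot)$ lies above a fixed nonzero bump. Let $u$ evolve from this bump with $F(u)=u^2(c_f-\frac14-u)$. By (12), $c_f-u$ is a positive upper barrier for $m$. The hair-trigger theorem gives $c\le1/3$ on the unit disc at all times beyond a fixed one.

Next consider a frozen limit with $s\equiv s_-$ and $c(0,0)\ge s_-$. By (F3) and (12), $\partial_tc=\Delta c+c(1-\kappa-c)$. Again $c(0,\cdot)$ lies above a fixed bump. Beyond a fixed time we therefore have $c\ge(c_1+1-\kappa)/2>c_1$ on the unit disc.

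Let $T_1$ exceed both times. If no $\eta_1$ worked, counterexamples with $\eta_1\to0$ would have a frozen limit contradicting one of these conclusions. ∎

Each conclusion in Lemma 6 implies the corresponding hypothesis on $c$, now at the point $y$. The lemma can therefore be iterated. As long as $s^h$ stays near the threshold, the front covers the surface within the time $W=T_1\lceil\Lambda\rceil$. If $\varepsilon\Lambda\to0$, the substrate changes by only $o(1)$ during this sweep.

**Lemma 7.** *Let $\kappa$ and then $\eta_0$ be small. Suppose also that $\Lambda\ge1$, $\varepsilon\Lambda\to0$ and (13) holds. Put $E_0=\sup_x\|\nu^h(0,x)-\nu\|$. Let $t'$ be the first time $t\ge1$ at which $c\le1-3\kappa$ somewhere. Let $t''$ be the first time after $t'+W+T_2$ at which $c\ge s_-$ somewhere. Then*

$$|\varepsilon t'-\theta_1(\nu)|+|\varepsilon(t''-t')-\theta_2(\nu)|\le CE_0+o(1),$$

*and $\nu^h$ stays within $CE_0+o(1)$ of the reduced orbit of $\nu$ up to time $t''+W$. Moreover $c(t''+W,\cdot)\ge c_1$, and*

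$$\sup_x\|\nu^h(t,x)-\Phi\nu\|\le\tfrac12E_0+o(1)\qquad(t''\le t\le t''+W).\tag{18}$$

*Proof.* Let $\delta$ in Lemma 5 tend to zero slowly enough that its conclusions remain valid. Let $\nu^*$ be the reduced orbit and $E=\sup_x\|\nu^h-\nu^*\|$. By Lemma 2(b), for $t\ge1$ each $\nu^h(\cdot,x)$ obeys the slow-time equation with coverage $c(\cdot,x)$, up to an error $\rho=o(1)$.

*Growth of the $1\times1$ phase.* Until $\max(\bar s,s^*)$ reaches $s_+-\delta$, Lemmas 3 and 5(a) give (17) with an added $o(1)$. The initial interval $t\le\varepsilon^{-1/2}$ also contributes only $o(1)$. Hence $E\le ME_0+o(1)$. At the end of this stage, $s^*$ and all values of $s^h$ are within $ME_0+o(1)$ of $s_+$. By (15), the slow time is then within $ME_0+o(1)$ of $\theta_1(\nu)$.

*The oxidation front.* Until $t'$, every value of $s^h$ keeps rising at rate at least $\beta$. By (F1), $\underline s\le s_++o(1)$ up to $t'$. So $t'$ occurs within a further slow time $ME_0+o(1)$. For small $\eta_0$, Lemma 6(a) applies and gives $c\le1/2$ everywhere at $t'+W$. Since $\|\dot\nu\|\le K$, at time $t'+W+T_2$ every $\nu^h$ is within $ME_0+o(1)$ of $\nu^*_{\theta_1(\nu)}$.

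*Growth of the hex phase.* Align this moment with the start of the falling stage of $\nu^*$. By Lemma 5(b), $c=o(1)$ until $\min(\underline s,s^*)$ reaches $s_-+\delta$. Since $\dot s\ge-Ks$, this takes a slow time of at least $K^{-1}\ln(s_+/(4s_-))$. By Lemma 3, the error at its end is

$$E_1\le M\Gamma E_0+o(1).$$

Now $s^*$ and all values of $s^h$ are within $2E_1+o(1)$ of $s_-$. As in Lemma 4, $\nu^*$ is within $ME_1+o(1)$ of $\Phi\nu$ and reaches it within a slow time $CE_1+o(1)$.

*The CO front.* Until $t''$ we have $c<s_-$, so (16) applies when $\eta_0$ is small. By (F3), $\bar s\ge s_--o(1)$ up to $t''$. The remaining slow time before $t''$ is therefore at most $8E_1/(\alpha s_-)+o(1)$.

During this time the laws move at speed at most $3Ks_-$. The factors of $s_-$ cancel, so they move by at most $24KE_1/\alpha+o(1)$. Lemma 6(b) then gives $c\ge c_1$ everywhere at $t''+W$, and the sweep adds only $o(1)$ to the error. The total error is at most $M\Gamma E_0+o(1)$. Choosing $\kappa$ so that $M\Gamma\le1/2$ proves (18). The other estimates were obtained along the way. ∎

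The last step explains the synchronization. Regions that lag in phase have nearly the same substrate state once the surface is almost entirely *hex*. The CO front restarts them together, and most of the lag is lost.

### C. Lifetime of the oscillations

*Proof of Theorem 1.* Lemma 7 holds along every admissible sequence. Given $0<\eta'\le\eta_0/2$, we can therefore choose $h$ so that all its $o(1)$ terms are less than $\eta'/2$ whenever $1\le\Lambda\le h/\varepsilon$.

Fix $\varepsilon\le h$ and apply Lemma 1, with $T$ longer than any one cycle. For the automaton, let $t_1$ be the first time after $[\theta_1(\nu)+\theta_2(\nu)/2]/\varepsilon$ at which $m^h\ge c_0$ everywhere. This is a stopping time. Along a sequence converging to a solution, it eventually lies in $[t'',t''+W]$, because $s_-<c_0<c_1$. We take $t_0'=t'$.

The set $\mathcal M$ is compact and the reduced dynamics is continuous on it, so the transfer from solutions to the automaton is uniform in $\nu$. Except with probability $e^{-3\gamma D}$, for some $\gamma>0$, the automaton thus completes a cycle with the following properties. Assertion 3 of the theorem holds. The durations and substrate laws are within $CE_0+C\eta'$ of those of the reduced orbit. At time $t_1$, condition (13) holds with reference law $\Phi\nu$ and error at most $E_0/2+\eta'\le\eta_0$.

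Restart at $t_1$ by the strong Markov property, and repeat. At the start of cycle $n$, the distance from $\Phi^n\nu$ is at most $2^{-n}\eta_0+2\eta'$. By Lemma 4, $\Phi^n\nu$ is within $2^{-n}$ of the fixed point, and its orbit and durations are within $C2^{-n}$ of the periodic ones. Taking $\eta'$ small gives assertions 1 and 2. A union bound over the cycles completes the proof. ∎

### D. Loss of oscillations and of synchrony

*Proof of Theorem 2(a).* Choose $c_f<c_2<c_+(1)$. Then $f(c_2,s)\ge f(c_2,1)>0$ for all $s\le1$. By comparison, a solution with $m(0)\ge c_2$ keeps $m\ge c_2$, and at $t=1$ it exceeds $c_2$ by a fixed amount.

By the compactness from Lemma 2(b), there is an $h$ for which the weaker condition $m^h(0)\ge c_2$ already implies two things: $m^h(1)>c_2$, and the spatial mean of $m$ exceeds $c_f$ on $[0,1]$. Lemma 1 transfers both to the automaton. Iterating at integer times and taking a union bound proves the claim. ∎

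*Proof of Theorem 2(b).* Let $\nu^*$ be the reduced orbit starting from the pure *hex* state, let $\theta_1^*$ be its rising time, and put $\theta_0=\eta_0/(2K)$. Cover the surface with CO. Give one half of it the substrate law $\nu^*_0$ and the other half $\nu^*_{\theta_0}$. Every translation-invariant law is a limit of empirical laws of periodic configurations. These data are therefore limits of lattice configurations that satisfy (13).

Associate with each half the homogeneous solution $(\bar m,\bar\nu)$ with the same data, taking $r=\omega/s_-$. Apply Lemma 7 and its proof to these two solutions, with $\Lambda=1$ and $E_0=0$. Their coverages stay above $1-3\kappa$ until the slow times $\theta_1^*+o(1)$ and $\theta_1^*-\theta_0+o(1)$, respectively. Each then falls to $1/3$ within a bounded time $t$.

Center $w$ in the middle of either half, and put $z=m-\bar m$. As long as $\bar m\ge1/3$, Lemma 3 gives

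$$\|\nu-\bar\nu\|(t,x)\le C\Big(\mathbf 1_{\{|x-x_0|\ge\Lambda/4\}}+\varepsilon\int_0^t|z(t',x)|\,dt'\Big).$$

Use a multiple of the right side as $\chi$ in (11), for both $z$ and $-z$. Gronwall's inequality gives

$$\int|z(t)|\,w\le Ce^{Ct-\Lambda/5}.$$

For $t\le\theta_1^*/\varepsilon$ and $\Lambda\ge B'/\varepsilon$ with $B'$ large, this tends to zero with $\varepsilon$. The middle of each half therefore follows its own homogeneous solution, and their switching times differ by $(\theta_0+o(1))/\varepsilon$. Lemma 1 transfers the result to the automaton. ∎

## IV. Conclusion

For fast diffusion and reaction, slow reconstruction and weak desorption, the automaton of Ref. [2] has stable global relaxation oscillations with an exponentially long lifetime. The waveform is the fixed point of a contraction that retains all substrate correlations. Nucleation of the *hex* phase erases differences between regions, and a reaction front restarts them together. The relevant length is consequently the distance $(Dk_1)^{1/2}\tau$ that a front travels in one period, which can greatly exceed $\ell_D$.

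The oscillations persist for every $s_+<1$ when desorption is weak enough, whereas the CO-covered state is trapping for $s_+>1$. The boundary is

$$k_1=\sqrt{8k_2k_{-1}}-k_{-1}.$$

With $k_2=0.04$ and $k_{-1}=0.001$, the values used in Ref. [2], this gives $k_1\approx0.0169$. The fast-diffusion run described there as close to the boundary had $k_1=0.0167$. This agreement is only indicative. Our thresholds for $\kappa$, $\varepsilon$ and $D$ are not explicit, and the comparison assumes our normalization of pair adsorption.

The analysis does not cover the small harmonic oscillations near the low-pressure boundary, where the contraction estimate is unavailable. Theorem 2(b) concerns a single switch, and leaves open whether still larger surfaces synchronize over many periods.

## References

1. R. Imbihl and G. Ertl, Chem. Rev. **95**, 697 (1995).
2. R. Danielak, A. Perera, M. Moreau, M. Frankowicz and R. Kapral, *Surface Structure and Catalytic CO Oxidation Oscillations*, arXiv:chao-dyn/9602015.
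3. O. Kortlüke, V. N. Kuzovkov and W. von Niessen, Phys. Rev. Lett. **83**, 3089 (1999).
4. R. Salazar, A. P. J. Jansen and V. N. Kuzovkov, arXiv:cond-mat/0210699.
5. E. R. Grannan and G. Swindle, J. Stat. Phys. **61**, 1085 (1990); R. Durrett and G. Swindle, Probab. Theory Relat. Fields **98**, 489 (1994).
6. J. J. Tyson and P. C. Fife, J. Chem. Phys. **73**, 2224 (1980).
7. D. Somers and N. Kopell, Biol. Cybern. **68**, 393 (1993).
8. T. Gallay and A. Scheel, arXiv:0806.4915.
9. M. Avery, P. Carter, B. de Rijk and A. Scheel, arXiv:2601.05377.
10. A. De Masi, P. A. Ferrari and J. L. Lebowitz, J. Stat. Phys. **44**, 589 (1986).
11. M. Tammaro, M. Sabella and J. W. Evans, J. Chem. Phys. **103**, 10277 (1995).
12. A. De Masi, T. Funaki, E. Presutti and M. E. Vares, arXiv:1903.09172; K. Hayashi, arXiv:2002.04802.
13. S. R. S. Varadhan, Commun. Math. Phys. **135**, 313 (1991); T. Funaki, Ann. Inst. H. Poincaré Probab. Statist. **35**, 573 (1999).
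14. T. M. Liggett, *Interacting Particle Systems* (Springer, New York, 1985).
15. J. L. Vázquez, *The Porous Medium Equation* (Oxford University Press, Oxford, 2007), Chap. 6.
16. E. DiBenedetto, Ann. Mat. Pura Appl. **130**, 131 (1982).
17. D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978), Sec. 3.
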